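# Iwasawa decompositions of non-split reductive and Kac–Moody groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Medts, Gramlich and Horn gave a field-theoretic criterion for a split reductive or Kac–Moody group to have an Iwasawa decomposition. We remove the splitness hypothesis. For all isotropic reductive groups and almost split Kac–Moody groups in characteristic ≠ 2, we determine the algebraic involutions with $G=KAU$, and the involutions of Cartan type with $G=KB$. A simply connected exceptional or spin group of relative rank at least three has an algebraic involution with $G=KB$ if and only if the field is formally real and Pythagorean. We also treat abstract involutions over arbitrary division rings, and we correct the split criterion.

## 1. Introduction

Let $G$ be a group with a root group datum $((U_\alpha),T)$ in the sense of [AB, §8.6], and put $B_\pm=TU_\pm$. The group $T$ need not be abelian. Throughout, $\theta$ is an involutory automorphism of $G$ with $\theta(B_+)=B_-$, and
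$$K=G^\theta,\qquad \tau(g)=\theta(g)^{-1}g .$$
Following [DGH], we call $\theta$ *Iwasawa* if $G=KB_+$.

For a set $J$ of simple roots, $P_J^\pm$ are the standard parabolic subgroups and $L_J=\langle T,U_{\pm\alpha}:\alpha\in J\rangle$. We call $\theta$ a *flip* if $\theta(P_\alpha^+)=P_\alpha^-$ for every simple root $\alpha$. Every Iwasawa involution is a flip (Lemma 1).

An involution $*$ of a division ring or composition algebra is *Pythagorean* if $\{y^*y:y\ne0\}$ is closed under addition and does not contain $0$. This forces characteristic zero. A field is *real Pythagorean* if its identity map is Pythagorean.

### Previous results

The main theorem of [DGH] concerns $F$-locally split data: $T$ is abelian and all rank one groups are $\mathrm{(P)SL}_2(F)$. It states that an Iwasawa involution exists if and only if $G$ has a $\sigma$-twisted Chevalley involution for some Pythagorean involution $\sigma$ of $F$. The condition on $\sigma$ is relaxed by a sign when all rank one groups are $\mathrm{PSL}_2(F)$. Section 5 of [DGH] proposes the non-split problem and treats one involution of $\mathrm{(P)SL}_2$ over a division ring.

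For non-split groups, the classical decomposition holds over real closed fields [Ap]. Helminck and Wang [HW] relate it to the polar decomposition when every square is a fourth power. The double cosets $K\backslash G/B_+$ are parametrised in [HW, GHM] using $K$-classes of $\theta$-stable tori or apartments, but this gives no field-theoretic criterion for there to be only one. Split real and complex Kac–Moody groups are studied further in [Ho]. I know of no extension of the criterion of [DGH] to general non-split groups.

### New results

Call the datum *algebraic over $k$* if there are connected reductive $k$-groups $\mathbf M\subset\mathbf L_\alpha$, for $\alpha$ simple, with the following properties.

- $T=\mathbf M(k)$ and $L_\alpha=\mathbf L_\alpha(k)$.
- $\mathbf L_\alpha$ has semisimple $k$-rank one, and $\mathbf M$ is the centraliser in it of a maximal split torus $\mathbf S$.
- $U_{\pm\alpha}=\mathbf U_{\pm\alpha}(k)$, where $\mathbf U_{\pm\alpha}$ are the unipotent radicals of the two minimal parabolic $k$-subgroups containing $\mathbf M$.

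This covers all isotropic reductive groups [BT] and all almost split Kac–Moody groups obtained by Galois descent [Ré, §§12.5–12.6]. Put $A=\mathbf S(k)$.

A flip is *algebraic* if it is induced by compatible $k$-involutions of $\mathbf M$ and the $\mathbf L_\alpha$ that exchange $\mathbf U_{\pm\alpha}$. It is *of Cartan type* if it also acts trivially on $\mathbf M/\mathbf S$. Examples are the Cartan involutions of real groups and all algebraic flips of split groups. So are $\sigma$-twisted Chevalley involutions, after restricting scalars to $F^\sigma$.

Proposition 4 attaches to a flip of Cartan type and a simple root $\alpha$ a composition division algebra $C_\alpha$ and an anisotropic quadratic form $q_\alpha$ on $U_{-\alpha}/U_{-2\alpha}$. We have $C_\alpha=k$ exactly when $2\alpha$ is not a root of $\mathbf L_\alpha$. In that case put
$$\Lambda_\alpha=\{s\in k^\times:\alpha^\vee(s)\in\tau(T)\}.$$

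**Theorem A.** *Let the datum be algebraic over a field $k$ of characteristic $\neq2$. A flip of Cartan type is Iwasawa if and only if, for every simple root $\alpha$,*

1. *$q_\alpha$ does not represent $-1$, and*
2. *if $C_\alpha=k$, then $1+q_\alpha(x)\in\Lambda_\alpha$ for all $x$.*

For split groups $B_+=AU_+$. For non-split groups the classical decomposition $G=KAU_+$ is a stronger requirement, and we decide it for every algebraic flip.

**Theorem B.** *Let the datum be algebraic over a field $k$ of characteristic $\ne2$, and let $\theta$ be any algebraic flip. Then $G=KAU_+$ if and only if $\theta$ is of Cartan type, $\tau(T)=\tau(A)$, and for every simple root $\alpha$:*

1. *$q_\alpha$ does not represent $-1$;*
2. *if $C_\alpha\ne k$, then $k$ is real Pythagorean and the norm form of $C_\alpha$ is isometric to $\langle1,\dots,1\rangle$;*
3. *if $C_\alpha=k$ and $\alpha^\vee\notin(1-\theta)X_*(\mathbf S)$, then $k$ is real Pythagorean and $q_\alpha\cong\langle1,\dots,1\rangle$.*

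The next theorem assumes neither algebraicity nor anything about the characteristic. Call a pair $J$ of simple roots of type $A_2$ a *linear edge* over a division ring $D$ if some homomorphism $\pi:L_J\to \mathrm{PGL}_3(D)$ maps the six root groups isomorphically onto the corresponding elementary subgroups. A flip induces a polarity of the projective plane of $J$ (§5).

**Theorem C.** *Let $\theta$ be any flip.*

1. *Suppose $T$ is abelian and each $\langle U_{\pm\alpha}\rangle$ is $\mathrm{(P)SL}_2(F_\alpha)$ with its natural root groups $x_\pm(F_\alpha)$. Then $\theta$ induces $x_-(a)\mapsto x_+(-\delta_\alpha a^{\sigma_\alpha})$ on $\mathrm{PSL}_2(F_\alpha)$, for a field automorphism $\sigma_\alpha$ with $\sigma_\alpha^2=1$ that fixes $\delta_\alpha$. It is Iwasawa if and only if $1+\delta_\alpha aa^{\sigma_\alpha}\in\Lambda_\alpha$ for all simple $\alpha$ and all $a\in F_\alpha$. Here $\Lambda_\alpha\subset F_\alpha^\times$ is defined as above, with $\alpha^\vee(s)=\mathrm{diag}(s,s^{-1})$.*
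2. *Suppose every simple root lies on a linear edge. Then $\theta$ is Iwasawa if and only if, on each linear edge, its polarity is given in some basis by $\sum x_i^*y_i$ with $*$ Pythagorean.*

For example, let $D$ be any division ring and $n\ge3$. Each of $\mathrm{GL}_n(D)$, $\mathrm{SL}_n(D)$ and the elementary loop group $E_n(D[\xi,\xi^{-1}])$ has an Iwasawa involution if and only if $D$ has a Pythagorean involution. Part 1 corrects the theorem of [DGH], which fails as stated (§5.2).

Call a semisimple $k$-group *of real type* if the distinguished orbits of its Tits index are the classes of white vertices of a Satake diagram. By the tables in [Ti], this includes all split groups, all spin groups of quadratic forms, and all exceptional groups of $k$-rank at least three.

**Theorem D.** *Let $\mathbf G$ be an isotropic simply connected semisimple group of real type over any field $k$.*

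1. *If $k$ is real Pythagorean, then $\mathbf G$ has an Iwasawa $k$-involution.*
2. *Let $\mathbf G$ be absolutely simple of $k$-rank at least three. If some simple root group has dimension one, put $C=k$. Otherwise the planes of its building are coordinatised by a quadratic extension or a quaternion algebra $C$. Then $\mathbf G$ has an Iwasawa $k$-involution, of Cartan type or not, if and only if the standard involution of $C$ is Pythagorean.*

*In particular, an exceptional or spin group of $k$-rank at least three has an Iwasawa $k$-involution if and only if $k$ is real Pythagorean, whatever its anisotropic kernel.*

We do not classify all involutions with $G=KB_+$ in every non-split group. Outside the cases above we have only the general criterion of Lemma 2 and the necessary condition from Proposition 7.

## 2. Reduction to rank one

We use the following standard facts [AB, Ré]. We have $B_+\cap B_-=T$. For spherical $J$ we have $P_J^+\cap P_J^-=L_J$, and this group is transitive on the residue $R_J=P_J^+/B_+$. Finally, $L_\alpha\cap B_\pm=T\ltimes U_{\pm\alpha}$. In particular a flip stabilises $T$ and these groups $L_J$.

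The first lemma is essentially in [DGH, §3].

**Lemma 1.** *An Iwasawa involution is a flip, and $L_J^\theta$ is then transitive on $R_J$ for all spherical $J$. Conversely, a flip is Iwasawa if $L_\alpha^\theta$ is transitive on $R_\alpha$ for all simple $\alpha$.*

*Proof.* The map $gB_\pm\mapsto\theta(g)B_\mp$ exchanges the halves of the twin building and preserves opposition. The $P_\alpha^\pm$ are the minimal proper overgroups of $B_\pm$, so $\theta(P_\alpha^+)=P_\beta^-$ for some $\beta$. The only chamber of $R_\alpha$ not opposite $B_-$ is $s_\alpha B_+$. Hence $\theta$ maps it to $s_\beta B_-$.

If $G=KB_+$, every chamber is opposite its image, so $\alpha=\beta$. The stabiliser of $R_J$ in $K$ is then transitive on $R_J$, and it equals $K\cap P_J^+\cap P_J^-=L_J^\theta$.

Conversely, if $P_\alpha^+\subset KB_+$, then $KB_+P_\alpha^+=KB_+$. The groups $P_\alpha^+$ generate $G$. ∎

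Let $\theta$ be a flip and put $U^-=\theta(U_\alpha)$. For algebraic flips, $U^-=U_{-\alpha}$. In general $U^-$ is a normal complement to $T$ in $TU_{-\alpha}$. So each element of the big cell $U_{-\alpha}TU_\alpha$ has a unique factorisation in $U^-\times T\times U_\alpha$. If $v\in U^-$ and $\tau(v)$ lies in the big cell, let $t(v)\in T$ be the middle factor of $\tau(v)$.

**Lemma 2.** *We have $\theta(t(v))=t(v)^{-1}$. The group $L_\alpha^\theta$ is transitive on $R_\alpha$ if and only if $t(v)$ is defined and lies in $\tau(T)$ for all $v\in U^-$.*

*Proof.* The anti-automorphism $g\mapsto\theta(g)^{-1}$ fixes $\tau(v)$. By uniqueness, the factorisation has the form $\tau(v)=\theta(u)^{-1}t(v)u$, with $u\in U_\alpha$ and $\theta(t(v))=t(v)^{-1}$.

For $g,g'\in L_\alpha$ we have $\tau(g)=\tau(g')$ if and only if $g\in L_\alpha^\theta g'$. Also $\tau(mu)=\theta(u)^{-1}\tau(m)u$ for $m\in T$. Thus $vB_+$ is in the $L_\alpha^\theta$-orbit of $B_+$ exactly when $t(v)$ is defined and lies in $\tau(T)$.

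Suppose this holds for all $v$. The only remaining chamber of $R_\alpha$ is $s_\alpha B_+$. If it were outside the orbit, $L_\alpha^\theta$ would fix it, and hence its image $s_\alpha B_-$. It would then fix $B_+$, the only chamber of $R_\alpha$ not opposite $s_\alpha B_-$. But the orbit of $B_+$ has at least $|U_\alpha|\ge2$ elements. ∎

## 3. Involutions of Cartan type

In §§3–4, $\operatorname{char}k\ne2$.

We use the classification of involutions over an algebraically closed field [Sp, He], in the following form. Let $\theta$ be an involution of a simply connected semisimple group, and let $\mathbf S$ be maximal among the tori that $\theta$ inverts. Choose a maximal torus containing $\mathbf S$, and simple roots compatible with an ordering of $X^*(\mathbf S)$. Call a simple root black if it is trivial on $\mathbf S$, and white otherwise. Then:

- $\theta$ acts trivially on $Z(\mathbf S)/\mathbf S$.
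- The white roots with a given restriction to $\mathbf S$ form a class $\{a,a'\}$ of size one or two, and $\theta(a)\equiv-a'$ modulo black roots.
- $\mathbf S$ is the largest subtorus on which the black roots are trivial and $a=a'$ for all white $a$.
- The diagrams that occur are exactly the Satake diagrams of real semisimple Lie algebras.

The Tits index is read off from a maximal $k$-split torus in the same way, with distinguished orbits as classes. It determines that torus by the same equations [BT, Ti].

**Lemma 3.** *Let $\mathbf G$ be isotropic, simply connected, semisimple and of real type. Let $\mathbf S$ be a maximal split torus, $\mathbf M$ its centraliser, and $\mathbf S^{\rm ad}$ its image in the adjoint group. There are $k$-involutions that invert $\mathbf S$ and act trivially on $\mathbf M/\mathbf S$. They form one orbit under $\theta\mapsto\mathrm{Int}(\zeta)\theta$, $\zeta\in\mathbf S^{\rm ad}(k)$.*

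*Proof.* By the facts above, such an involution $\theta_1$ exists over $\bar k$. The corresponding map $\tau$ sends $\mathbf M$ into the central torus $\mathbf S$, so it is a homomorphism on $\mathbf M$. Hence $\theta_1$ fixes $[\mathbf M,\mathbf M]$ pointwise.

Take a maximal $k$-torus containing $\mathbf S$. It is $\theta_1$-stable. Both $\theta_1$ and the Galois group preserve the Killing form on its rational cocharacter space. The orthogonal complement of $X_*(\mathbf S)$ therefore defines a $k$-torus fixed pointwise by $\theta_1$. This torus, $\mathbf S$ and $[\mathbf M,\mathbf M]$ generate $\mathbf M$. So $\iota=\theta_1|_{\mathbf M}$ is defined over $k$ and does not depend on $\theta_1$.

Let $\mathbf X$ be the $k$-scheme of involutions of $\mathbf G$ extending $\iota$. The automorphisms extending $\iota$ are the $\mathrm{Int}(\zeta)\theta_1$, where $\zeta$ lies in the adjoint maximal torus and is killed by all black roots. Such an automorphism is an involution if and only if $\zeta\theta_1(\zeta)=1$. This means $a(\zeta)=a'(\zeta)$ for all white $a$. The simple roots are coordinates on the adjoint torus, so these equations define exactly $\mathbf S^{\rm ad}$.

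Thus $\mathbf X$ is a torsor under a split torus, and Hilbert's Theorem 90 gives the result. ∎

### The rank one models

Let $C$ be a composition division algebra over $k$, with norm $N$. Let $V_0=C^m$ with $m\ge1$, where $m=1$ if $C$ is an octonion algebra. Let $q(x)=\sum c_iN(x_i)$ be anisotropic. On $V=eC\oplus V_0\oplus fC$ take the hermitian form $h$, linear in the second variable, with
$$h(w,w)=\bar ab+\bar ba+2q(x)\qquad(w=ea+x+fb).$$
Define $\mathbf H$ to be

- $\mathrm{Spin}(h)$, if $C=k$;
- $\mathrm{SU}(h)$, if $\dim C=2$ or $4$;
- the automorphism group of the Albert algebra $\mathcal A$ of $h$-self-adjoint $3\times3$ matrices, if $\dim C=8$.

Let $r$ exchange $e$ and $f$ and fix $V_0$, and let $\theta_0$ be the involution of $\mathbf H$ induced by $r$. Let $\mathbf U_\alpha$ and $\mathbf U_{-\alpha}$ be the unipotent radicals of the stabilisers of $eC$ and $fC$. The corresponding split torus $\mathbf S_1$ acts through the matrices $\mathrm{diag}(s,1,s^{-1})$. If $C\ne k$, this matrix is $(2\alpha)^\vee(s)$. If $C=k$, then $\alpha^\vee$ is an isomorphism onto $\mathbf S_1$, and $\alpha^\vee(s)$ acts as $\mathrm{diag}(s^2,1,s^{-2})$.

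In the octonion case we use two standard descriptions; see [DV] and [Ja, Ch. IX].

- The chambers are the lines spanned by the elements $w\bar w^{\,t}\Gamma\in\mathcal A$. Here $\Gamma$ is the Gram matrix of $h$, and $w=f$ or $w=e+x+fy$ with $h(w,w)=0$. We write $wC$ for this chamber.
- For a quaternion subalgebra $Q\subset C$, the stabiliser of $\mathcal A\cap M_3(Q)$ is a central product $\mathrm{SU}(h|_{Q^3})\cdot\mathrm{SL}_1(Q)$. The first factor acts on this subalgebra by conjugation, and the second acts trivially.

**Proposition 4.** *Let $\theta$ be of Cartan type. The simply connected cover of the isotropic $k$-simple factor of $\mathbf L_\alpha$, with its root groups and the lift of $\theta$, is isomorphic to one of the models $(\mathbf H,\mathbf U_{\pm\alpha},\theta_0)$.*

We write $C_\alpha$ and $q_\alpha$ for the data of this model.

*Proof.* Let $\mathbf H$ be the cover, $\mathbf S_1$ its split torus mapping into $\mathbf S$, and $\mathbf M_1$ the centraliser of $\mathbf S_1$. Then $\theta$ inverts $\mathbf S_1$. It acts trivially on the connected group $\mathbf M_1/\mathbf S_1$, because this group maps to $\mathbf M/\mathbf S$ with finite kernel.

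So $\mathbf S_1$ is a maximal inverted torus over $\bar k$, and the Tits index of $\mathbf H$ is the Satake diagram of $\theta$. This diagram has rank one. It has no entirely black component, since $\mathbf H$ is $k$-simple. Hence it is the diagram of $\mathfrak{so}(n,1)$, $\mathfrak{su}(n,1)$ or $\mathfrak{sp}(n,1)$ with $n\ge2$, or of $\mathfrak f_{4(-20)}$. By [Ti], the groups with these indices are the models above. Pairs of opposite minimal parabolic $k$-subgroups are conjugate, so we may also match the root groups.

The involution $\theta_0$ inverts $\mathbf S_1$ and is trivial on $\mathbf M_1/\mathbf S_1$. For associative $C$ this holds because its map $\tau$ sends $\mathrm{diag}(d,g,\bar d^{-1})$ to $\mathrm{diag}(N(d),1,N(d)^{-1})$. For octonions, $\mathbf M_1/\mathbf S_1$ has type $B_3$, so $\theta_0$ acts on it by an inner automorphism. It fixes the subgroup $\mathrm{Aut}(C)$, whose centraliser in $\mathrm{SO}_7$ is trivial.

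By Lemma 3, $\theta$ is induced by $\mathrm{diag}(c,1,c^{-1})\,r$ for some $c\in k^\times$. This map exchanges $ec$ and $f$ and fixes $V_0$. Replacing $(e,h,q)$ by $(ec,c^{-1}h,c^{-1}q)$ turns $\theta$ into $\theta_0$. ∎

The last step shows that replacing $\theta$ by $\mathrm{Int}(\zeta)\theta$ divides $q_\alpha$ by $\alpha(\zeta)$. **In Lemma 3 the forms $q_\alpha$ can therefore be rescaled arbitrarily and independently.**

The elements of $U_{-\alpha}$ are the $v=v(x,z)$, with $x\in V_0$ and $z\in C$ of trace zero, determined by
$$v(eC)=(e+x+fy)C,\qquad y=z-q(x).$$
The formula in the next proposition is an algebraic version of the classical real rank one formula [Hg, Ch. IX, §3].

**Proposition 5.** *In each model, $t(v)$ is defined if and only if $1+q(x)+z\ne0$, and then*
$$t(v)=\begin{cases}\alpha^\vee(1+q(x))& C=k,\\ (2\alpha)^\vee\big(N(1+q(x)+z)\big)& C\neq k.\end{cases}$$
*If $C\ne k$ and $q$ does not represent $-1$, then $\mathbf H(k)^\theta$ is transitive on the chambers.*

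*Proof.* The map $t$ is a morphism from an open subset of $\mathbf U_{-\alpha}$ to $\mathbf M_1$, with $t(1)=1$ and $\theta(t)=t^{-1}$. Its image in $\mathbf M_1/\mathbf S_1$ is connected and consists of elements of square $1$. In characteristic $\ne2$ the identity is isolated among such elements. Hence $t$ takes values in $\mathbf S_1$.

*The formula for associative $C$.* The element $\tau(v)=rv^{-1}rv$ lies in the big cell if and only if $d=h(f,\tau(v)e)$ is nonzero. In that case $t(v)e=ed$, because $U_\alpha$ fixes $e$ and $U_{-\alpha}$ fixes $f$. We compute
$$d=h(ve,rve)=1+2q(x)+N(y)=(1+q(x))^2+N(z)=N(1+q(x)+z).$$
This proves the formula for $C\ne k$. For $C=k$ it gives $t=\alpha^\vee(g)$, where $g$ is a rational function with $g^2=(1+q)^2$ and $g(0)=1$. So $g=1+q$.

*Transitivity for $\dim C=2$ or $4$.* Put $e_0=e-f$ and $W=e_0^\perp$. We have $h(e_0,f)=1$. Also $h(e_0,e+x+fy)=y-1$, which is nonzero because $q(x)\ne-1$. So every isotropic line is spanned by a vector $e_0+w$ with $w\in W$ and $h(w,w)=2$.

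By Witt's theorem, $\mathrm U(W)$ is transitive on these vectors $w$. So is $\mathrm{SU}(W)$: for quaternions the two groups coincide, and for $\dim C=2$ the determinant can be adjusted on $W\cap w^\perp\ne0$. Finally, $\mathrm{SU}(W)$ commutes with $r$.

*Octonions.* The entries $x,y$ lie in a quaternion subalgebra $Q$. The subgroup $\mathrm{SU}(h|_{Q^3})$ is a $\theta$-stable copy of the model for $Q$, with the same split torus $\mathbf S_1$. Its negative root group lies in $U_{-\alpha}$ and contains an element sending $eC$ to $v(eC)$. That element is $v$. So the formula follows from the quaternion case.

Every chamber belongs, together with $eC$, to such a quaternion model. Hence transitivity follows too. ∎

**Lemma 6.** *Let $\theta$ be of Cartan type and $C_\alpha=k$. Then $\Lambda_\alpha$ is a group containing $q_\alpha(x)q_\alpha(x')$ for all nonzero $x,x'$.*

*Proof.* Since $\tau(T)$ is central in $T$, the map $\tau|_T$ is a homomorphism. So $\Lambda_\alpha$ is a group.

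Let $c=q_\alpha(x)q_\alpha(x')$, and let $g\in \mathrm{SO}(V_0)$ be the product of the reflections in $x$ and $x'$. Then $\mathrm{diag}(c,g,c^{-1})$ has trivial spinor norm, so it lifts to some $m\in\mathbf M_1(k)$. Over $\bar k$ we can write $m=\tilde g\,\alpha^\vee(\sqrt c)$ with $\tilde g\in\mathrm{Spin}(V_0)$. As $\theta$ fixes $\tilde g$, we get $\tau(m)=\alpha^\vee(c)$. ∎

## 4. Proofs of Theorems A and B

*Proof of Theorem A.* By Lemma 1 we consider one simple root at a time. The map $\mathbf H(k)\to L_\alpha$ from Proposition 4 commutes with $\theta$ and is bijective on root groups. So it identifies the chambers and respects $t(v)$.

By Proposition 5, all $t(v)$ are defined if and only if $q_\alpha$ does not represent $-1$. This is necessary for transitivity by Lemma 2. If $C_\alpha\ne k$, it is sufficient by Proposition 5. If $C_\alpha=k$, the remaining requirement $t(v)\in\tau(T)$ of Lemma 2 is condition 2. ∎

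We need the following observation, valid in any characteristic.

**(∗)** *Let $p$ be an anisotropic quadratic form of positive dimension. Then $1+p(x)\in k^{\times2}$ for all $x$ if and only if $k$ is real Pythagorean and $p\cong\langle1,\dots,1\rangle$.*

Indeed, suppose the first condition holds. For $x\ne0$,
$$p(x)=\frac{1+p(x)}{1+p(x/p(x))}$$
is a square. So $p$ represents $1$, and $1+a^2\in k^{\times2}$ for all $a\in k$. Thus $k$ is real Pythagorean, and diagonalising $p$ gives the claim. The converse is clear.

*Proof of Theorem B.* We have $K\cap B_+=T^\theta$. Hence $G=KAU_+$ if and only if $G=KB_+$ and $T=T^\theta A$. The last equality is equivalent to $\tau(T)=\tau(A)$, which we now assume.

First we show that $\theta$ is then of Cartan type. For infinite $k$ this follows from the density of $T$ in $\mathbf M$. For finite $k$, the group $\mathbf M/\mathbf S$ is an anisotropic torus, and $\theta$ fixes its group of rational points $T/A$. Let its largest inverted subtorus have dimension $d$. The rational points of this subtorus have square $1$, so there are at most $2^d$ of them. An anisotropic torus of dimension $d>0$ has more than $(|k|-1)^d$ rational points. So $d=0$, as required.

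Next let $Y=X_*(\mathbf S)$ and let $\eta\in Y$ satisfy $\theta\eta=-\eta$. We claim that
$$\eta(s)\in\tau(A)\iff s\in k^{\times2}\ \text{ or }\ \eta\in(1-\theta)Y .$$
The implication from right to left is immediate. For the other, write $Y$ as a sum of trivial, sign and regular lattices for $\langle\theta\rangle$. If $\eta\notin(1-\theta)Y$, then the coordinate $\chi$ of some sign summand is odd on $\eta$. Since $\chi(\tau(a))=\chi(a)^2$ for $a\in A$, the claim follows.

Now apply Lemmas 1 and 2 and Proposition 5. Condition 1 says that all $t(v)$ are defined.

If $C_\alpha=k$, the claim and (∗) turn the requirement $t(v)\in\tau(A)$ into condition 3.

If $C_\alpha\ne k$, then $(2\alpha)^\vee\notin(1-\theta)Y$, because $\langle\alpha,(2\alpha)^\vee\rangle=1$ and $\theta\alpha=-\alpha$. So the requirement is that every $N(1+q_\alpha(x)+z)$ be a square. Taking $x=0$ and applying (∗) to $N$ on the trace zero elements gives condition 2. Conversely, under condition 2 every norm is a square. ∎

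## 5. Abstract involutions

### 5.1. Proof of Theorem C(1)

Fix $\alpha$ and write $F=F_\alpha$. The kernel $Z$ of the action of $L_\alpha$ on $R_\alpha$ is the normal core of both groups $TU_{\pm\alpha}$. So it is $\theta$-stable and lies in $T$. It is central, because $T$ is abelian and $[Z,U_{\pm\alpha}]\subset Z\cap U_{\pm\alpha}=1$.

If $|F|>3$, then $U_{\pm\alpha}$ is the derived group of $TU_{\pm\alpha}$, so $\theta$ exchanges $U_{\pm\alpha}$. If $|F|\le3$, it exchanges their images modulo $Z$, which are normal Sylow subgroups of $TU_{\pm\alpha}/Z$. In both cases $\theta$ induces an involution of $\mathrm{PSL}_2(F)$ exchanging the root groups. It has the stated form by [DGH, §4, Lemma 4.1].

The elements of $U^-$ are therefore
$$v=\theta(x_+(-\delta a^\sigma))=x_-(a)z,\qquad a\in F,$$
with $z\in Z$ depending on $a$. Then $\tau(v)=x_+(\delta a^\sigma)x_-(a)z$. Multiplying the two matrices shows that $t(v)$ is defined if and only if $1+\delta aa^\sigma\neq0$, and that
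$$t(v)=\alpha^\vee(1+\delta aa^\sigma)\,z .\tag{1}$$

- If $|F|>3$, then $z=1$.
- If $|F|=2$, both the stated condition and that of Lemma 2 fail at $a=1$.
- If $|F|=3$, then $z^3=1$, so $t(v)^3=\alpha^\vee(1+\delta a^2)$. The group $\tau(T)$ contains $\tau(t(v))=t(v)^2$. Hence it contains $t(v)$ if and only if it contains $t(v)^3$.

In each case Lemmas 1 and 2 give the result. ∎

### 5.2. Comparison with [DGH]

Suppose $T=Y\otimes F^\times$, all $\sigma_\alpha$ equal $\sigma$, and $\theta(m)=\sigma(m)^{-1}$ on $T$. Then $\tau(T)=Y\otimes\{aa^\sigma:a\in F^\times\}$.

If $\alpha^\vee\notin2Y$, the argument for (∗) shows that our condition means that $\sigma$ is Pythagorean and $\delta_\alpha$ is a norm. This is the field condition of [DGH], and it applies to all simply connected split groups. If $\alpha^\vee\in2Y$, the condition is only that $-\delta_\alpha$ is not a norm. Thus $\mathrm{PGL}_2(\mathbb Q)$ has an Iwasawa involution, contrary to a literal reading of [DGH, Corollary 3].

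The main theorem [DGH, Theorem 2] assumes that $G$ is generated by its root groups. It also needs correction. Take
$$F=\bigcup_n\mathbb F_3((\xi^{1/2^n})).$$
Then $F^\times=\pm F^{\times2}$, the element $\xi$ is a square, and $-1$ is not. The simply connected Kac–Moody group of type $\tilde A_1$ over $F$ has torus $\alpha_0^\vee(F^\times)\times\alpha_1^\vee(F^\times)$. Let $G$ be its quotient by the central subgroup
$$\langle\,\alpha_1^\vee(-1),\ \alpha_0^\vee(-\xi)\alpha_1^\vee(-\xi)\,\rangle .$$

The Chevalley involution descends to $G$. Both elements $\alpha_i^\vee(-1)$ become squares in $T$, so $\tau(T)=T^2=T$. Since $1+a^2$ never vanishes, this involution is Iwasawa by Theorem C(1).

However, $\langle U_{\pm\alpha_0}\rangle$ is still $\mathrm{SL}_2(F)$, because $\xi$ has infinite order. The criterion of [DGH] would require sums of norms to be norms and $-1=1+1$ not to be a norm, which is impossible. The step that fails in [DGH] is the assertion that elements of $T$ outside $\langle U_{\pm\alpha}\rangle$ act trivially on the panel.

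### 5.3. Linear edges

Let $J$ be a linear edge over $D$, and let $\theta$ be a flip. The group $\pi(T)$ normalises all elementary subgroups, so it is diagonal. By the Bruhat decomposition, $L_J\cap B_\pm$ are the preimages of the two triangular groups. So $R_J$ is the set of flags of the projective plane over $D$.

The groups $L_J\cap B_\pm$ are conjugate. Hence $\theta$ permutes the parabolic subgroups of $L_J$ and acts on the plane. It exchanges the point $e_1D$ and the line $e_2D+e_3D$, so it is a polarity $\perp$ for which $e_1D$ is not absolute.

By the Birkhoff–von Neumann theorem, $\perp$ comes from a hermitian form $b$ for an involution $*$ of $D$, with $b(e_1,e_1)=1$. We have $\pi(\theta g)=\pi(g)$ exactly when $\pi(g)$ commutes with $\perp$. Equivalently, $\pi(g)$ is represented by a linear map that multiplies $b$ by a central scalar.

**Proposition 7.** *The group $L_J^\theta$ is transitive on $R_J$ if and only if the polarity is given in some basis by $\sum x_i^*y_i$ with $*$ Pythagorean.*

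*Proof.* Assume transitivity. To a point $p=vD$ attach the set
$$[p]=\{d^*b(v,v)d:d\in D^\times\}.$$
An element $g\in L_J^\theta$ with multiplier $\lambda$ satisfies $[gp]=\lambda[p]$. So all these sets are central multiples of $[e_1D]$, and a central scalar that preserves one of them preserves all.

Given points $p,p'$ on a line $\ell$, choose $g\in L_J^\theta$ with $g\ell=\ell$ and $gp=p'$. It fixes the point $\ell^\perp$, so its multiplier preserves $[\ell^\perp]$. Hence $[p']=[p]$. Thus for every $v\ne0$ we have $b(v,v)=d^*d$ with $d\ne0$. Gram–Schmidt gives an orthonormal basis, and evaluating $b$ on the span of two basis vectors shows that $*$ is Pythagorean.

For the converse, let $b$ be the given form. Let $X$ be generated by the six root groups, so that $\pi(X)$ is the image of the elementary group $E_3(D)$. As in §5.1, $Z=\ker\pi$ is $\theta$-stable and centralises $X$.

Suppose $x\in X$ has unitary image. Then $\theta(x)=xz$ with $z\in Z$. Both $x$ and $\theta(x)$ centralise $Z$, so $z$ is central in $XZ$. Therefore the commutator of two such elements is fixed by $\theta$. So *every commutator of two unitary elements of $E_3(D)$ is induced by an element of $L_J^\theta$.*

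Since $*$ is Pythagorean, $b$ is anisotropic and every point has a unit vector. Let $v,w$ be unit vectors spanning distinct points of a line $\ell$. Put $d=v-w$ and $c=b(d,v)$. Then $c+c^*=b(d,d)\ne0$. It follows that the quasi-reflection
$$\rho(x)=x-d\,c^{-1}b(d,x)$$
is unitary and sends $v$ to $w$.

Choose an orthonormal basis with $f_1\in dD$, $f_2\in\ell$ and $f_3\in\ell^\perp$. In this basis $\rho=\mathrm{diag}(u,1,1)$ with $u^*u=1$. On $\ell$ it agrees with
$$\mathrm{diag}(u,1,u^{-1})=ana^{-1}n^{-1},$$
where $a=\mathrm{diag}(u,u^{-1},1)$ and $n$ sends $(f_1,f_2,f_3)$ to $(f_3,f_2,-f_1)$. Both $a$ and $n$ are unitary. They lie in $E_3(D)$, which is normal in $\mathrm{GL}_3(D)$.

So the stabiliser in $L_J^\theta$ of any line is transitive on the points of that line. Hence $L_J^\theta$ is transitive on points. By the polarity it is transitive on lines, and so on flags. ∎

Transitivity on $R_J$ implies that $L_\alpha^\theta$ is transitive on $R_\alpha$ for $\alpha\in J$. Theorem C(2) therefore follows from Lemma 1. For the examples after Theorem C, use the inverse $*$-transpose, with $\xi^*=\xi^{-1}$.

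## 6. Proof of Theorem D

We use two immediate facts.

**(a)** Suppose the standard involution of a composition algebra $C$ is Pythagorean. Then the nonzero values of any anisotropic form $\sum c_iN(x_i)$ are closed under addition. This follows by adding coordinate by coordinate.

**(b)** Suppose $q_\alpha$ represents $1$ and its nonzero values are closed under addition. Then the conditions of Theorem A hold at $\alpha$. Indeed $1+q_\alpha(x)$ is a nonzero value of $q_\alpha$, and Lemma 6 applies.

*Proof of part 1.* By Lemma 3 and the remark after Proposition 4, there is a flip of Cartan type for which every $q_\alpha$ represents $1$. Apply (a) with $C=k$, then (b) and Theorem A. ∎

The same argument applies to an almost split Kac–Moody group over a real Pythagorean field: every flip of Cartan type whose forms $q_\alpha$ represent $1$ is Iwasawa.

**Lemma 8.** *Let $C$ be a separable quadratic field extension or a quaternion division algebra over $k$. If some $k$-linear involution $*$ of $C$ is Pythagorean, then so is the standard involution.*

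*Proof.* The characteristic is zero. We may assume that $*$ is not standard.

If $C$ is a field, then $*$ is the identity, so $C$ is real Pythagorean. By the Diller–Dress theorem [La, Ch. VIII], a subfield of finite index in a Pythagorean field is Pythagorean. So $k$ is real Pythagorean, and (a) applies to $N$.

Otherwise $C=E\oplus Ej$, where $E$ is a quadratic subfield, $ja=\bar aj$ for $a\in E$, $j^2=\lambda$, and $(a+bj)^*=\bar a+bj$. Then
$$(a+bj)^*(a+bj)=N(a)+\lambda N(b)+2\bar abj .$$
Let $x\in E$. The scalar $1+N(x)$ is a nonzero value of this expression, so it equals either $N(a)$ or $\lambda N(b)$.

Suppose it equals $\lambda N(b)$, and put $w=x+bj$. Then $1+w^*w=2\lambda N(b)+2\bar xbj$ has norm
$$4\lambda N(b)\big(\lambda N(b)-N(x)\big)=4\lambda N(b).$$
But $1+w^*w=y^*y$ for some $y\neq0$, so this norm is $N(y)^2$. Hence $\lambda\in N(E^\times)$, which is impossible in a division algebra.

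So the standard involution of $E$ is Pythagorean. Now apply (a) to $N=N_E\perp-\lambda N_E$. ∎

*Proof of part 2.* We treat the cases $C=k$ and $C\ne k$ separately.

**The case $C=k$.** Sufficiency is part 1. For necessity, let $\theta$ be an Iwasawa $k$-involution. By Lemma 1 it sends every simple relative root to its negative, so it inverts $\mathbf S$.

Choose $\alpha$ with $\dim\mathbf U_\alpha=1$. There is a unique absolute root above $\alpha$. It is simple, it is fixed by the Galois action on the diagram, and its coroot is $\alpha^\vee$. Since $\mathbf G$ is simply connected, its fundamental weight defines a $k$-character $\chi$ of $\mathbf M$ with $\langle\chi,\alpha^\vee\rangle=1$.

A $k$-character of $\mathbf M$ is determined by its restriction to $\mathbf S$. So $\chi\circ\theta=\chi^{-1}$, and $\chi(\tau(T))\subset k^{\times2}$.

As $\theta$ is algebraic, $\theta(x_-(a))=x_+(-\delta a)$ for some $\delta\in k^\times$. The computation (1) and Lemma 2 give $\alpha^\vee(1+\delta a^2)\in\tau(T)$ for all $a$. Applying $\chi$, we find that $1+\delta a^2$ is always a nonzero square. By (∗), $k$ is real Pythagorean.

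**The case $C\neq k$.** The Satake diagrams of rank $r\ge3$ without a one-dimensional simple root group are AII, AIII with unequal signature, CII, and DIII of odd absolute rank. By [Ti], the corresponding groups are:

- $\mathrm{SL}_{r+1}(C)$, with $C$ a quaternion algebra;
- $\mathrm{SU}(h)$, with $h$ hermitian and not hyperbolic over a quadratic extension $C$;
- $\mathrm{SU}(h)$, with $h$ hermitian over a quaternion algebra $C$;
- the spin group of a skew-hermitian form of dimension $2r+1$ and index $r$ over a quaternion algebra $C$.

In characteristic two the forms are replaced by their usual analogues. In every case the first $r-1$ simple roots generate a group of type $\mathrm{SL}_r(C)$. In particular there is a linear edge over $C$.

Suppose $\theta$ is an Iwasawa $k$-involution. Lemma 1 and Proposition 7 give a Pythagorean involution $*$ of $C$, so $\operatorname{char}k=0$. The standard basis of the plane is orthogonal. After normalising it, $\theta$ sends $x_{12}(a)$ to $x_{21}(-a^*)$. As $\theta$ is algebraic, $*$ is $k$-linear. Lemma 8 now gives necessity.

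Conversely, suppose the standard involution of $C$ is Pythagorean, and take a flip of Cartan type from Lemma 3. We determine the forms $q_\alpha$. Write $\mathbb H$ for the hyperbolic plane. A root with rank one group $\mathrm{SL}_2(C)=\mathrm{Spin}(\mathbb H\perp N)$ has $q_\alpha$ similar to $N$. This leaves the last simple root in the last three families.

- If $h$ is hermitian and not hyperbolic, then $C_\alpha=C$ and $q_\alpha=\sum c_iN(x_i)$.
- In the skew-hermitian case, the rank one group has type $D_3=A_3$. Its model has $V_0=E^2$ for a quadratic extension $E$, and its semisimple anisotropic kernel is $\mathrm{SU}(V_0)\cong\mathrm{SL}_1(C)$. So $q_\alpha$ is similar to $N$.
- If $h$ is hyperbolic over a quaternion algebra, the rank one group is $\mathrm{Spin}(\mathbb H\perp N_0)$, where $N_0$ is the norm on pure quaternions. So $q_\alpha$ is similar to $N_0$.

Except in the last situation, rescale $q_\alpha$ to represent $1$ and apply (a) and (b).

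In the last situation rescale so that $q_\alpha=N_0$. Then $1+q_\alpha(x)=N(1+x)\ne0$. Every nonzero quaternion is a product of two pure quaternions, so this value lies in $\Lambda_\alpha$ by Lemma 6.

Theorem A now gives $G=KB_+$. ∎

**Examples.** In small rank the field need not be Pythagorean, or even formally real.

- Let $E/k$ be a quadratic extension of $p$-adic fields. The quasi-split group $\mathrm{SU}_3$ has an Iwasawa involution: take $q_\alpha=cN_E$ with $-c$ not a norm.
- Consider the simply connected group of type $E_6$ and rank two attached to the octonion division algebra over $\mathbb Q$. Both forms $q_\alpha$ can be scaled to the sum of eight squares, whose nonzero values are the positive rationals. By (b), this group has an Iwasawa involution. So the rank bound for exceptional groups in the last sentence of Theorem D is sharp.
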